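\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathsf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\df}{\mathrm{def}}

\begin{document}

\title[Loose cycles and matchings in sparse random hypergraphs]{Loose cycles and matchings in sparse random hypergraphs: rounding without loss}
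\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Frankl--R\"odl, Pippenger and Kahn turn a fractional matching into a matching of asymptotically the same size, but they need the weights to tend to zero. We prove that in a random $r$-uniform hypergraph with arbitrary edge probabilities, bounded expected degrees and vanishing expected codegrees, it suffices that the weights are at most an explicit constant $\delta_r\sim e^{1-r}$. The same holds in random designs, where $\delta_r$ gives the exact threshold.

Our main tool is a rounding theorem for general constraints at the vertices, which is proved by entropy. For every sufficiently large constant average degree, it yields the asymptotic length of the longest loose cycle in $H^r(n,p)$, the size of the largest partial Steiner system in a random hypergraph, and the matching number of a random subhypergraph of any regular hypergraph with small codegrees.
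\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Long cycles and large matchings in random graphs of constant average degree $d$ are well understood. Karp and Sipser~\cite{KS} determined the asymptotic matching number. Frieze~\cite{Fri} showed that the longest cycle misses $(1+o_d(1))de^{-d}n$ vertices, and Anastos and Frieze~\cite{AF} found its asymptotic length for all large $d$. Bai, Wu and Yan~\cite{BWY} recently proved that the rescaled length converges for every $d$.

For $r$-uniform hypergraphs with $r\ge3$ much less is known. The threshold for a loose path of linear length was found in~\cite{CGH}. Cooley, Kang and Zalla~\cite{CKZ} bounded the length of the longest loose cycle by analysing the loose core, and left its asymptotic value open. For large $d$ their bound exceeds the trivial bound $n/(r-1)$. When the degrees are logarithmic, spanning structures appear: see~\cite{JKV,Kahn22} for perfect matchings and~\cite{FP,LL} for loose Hamilton cycles.

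At constant degree there are two general methods, and each has a serious limitation. The first is the nibble. Extending work of Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}), Kahn~\cite{Kahn96} proved that a fractional matching which puts weight at most $\delta$ on each pair of vertices can be rounded with a relative loss that tends to zero with $\delta$. This applies to every hypergraph, but for fixed $\delta$ it loses a constant proportion. The second is the second moment method. With it Cooper, Frieze, Molloy and Reed~\cite{CFMR} found the degrees for which a random regular hypergraph has a perfect matching, and Altman, Greenhill, Isaev and Ramadurai~\cite{AGIR} did the same for loose Hamilton cycles. Here nothing is lost, but the calculations need a configuration model. No such model is available for random subhypergraphs of a sparse host, such as the one whose matchings are partial Steiner systems.

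In this paper we prove a rounding theorem which works at constant degree, in an arbitrary host, and loses only $o(N)$ of the $N$ vertices. We then use it to determine the asymptotic length of the longest loose cycle for all large constant $d$.

\subsection{Setup}\label{sec:setup}

Fix $r\ge3$. We call an $r$-uniform hypergraph an \emph{$r$-graph}, and whp means with probability tending to one. The edges of a \emph{loose path} or \emph{loose cycle} are ordered linearly or cyclically, with consecutive edges sharing one vertex and no other intersections. Its \emph{length} is its number of edges. Let $\nu(H)$ be the matching number of $H$, and let
\[
\nu^*_\delta(H):=\max\Big\{\sum_{e\in H}x_e:\ 0\le x_e\le\delta,\ \ \sum_{e\ni v}x_e\le1\text{ for all }v\Big\}.
\]

\begin{definition}
A \emph{sparse random $r$-graph} on $N$ vertices contains each $r$-set $e$ independently with some probability $p_e$, where
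\[
\max_v\sum_{e\ni v}p_e=O(1)\qquad\text{and}\qquad\max_{u\ne v}\sum_{e\ni u,v}p_e=o(1).
\]
\end{definition}

\begin{definition}
A \emph{host} is an $r$-graph $K$ on $N$ vertices with all degrees $(1+o(1))D$ and all codegrees $o(D)$. It is \emph{well-connected} if for each $\gamma>0$ there is $\gamma'>0$ such that, for large $N$ and any $r$ disjoint sets of at least $\gamma N$ vertices, at least $\gamma'ND$ edges meet all of the sets. We obtain $K_p$ by keeping each edge independently with probability $p$.
\end{definition}

The complete $r$-graph is a well-connected host, and it gives the binomial model $H^r(n,p)$. Let $\delta_r$ be the unique zero in $(0,1)$ of
\[
g(x):=-x\log x+(r-1)(1-x)\log(1-x).
\]
Then $\delta_3=0.160\ldots$, and $\delta_r\sim e^{1-r}$ as $r\to\infty$.

Our limits come from two recursions on distributions. In both, $j$ ranges over an index set of size $\Po(d)$, the indices $i\ne i'$ range over $[r-1]$, and $\min\emptyset=\infty$. Variables with different subscripts $ji$ are independent copies of the current iterate. The \emph{matching recursion} starts from $X=0$ and repeats
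\begin{equation}\label{eq:rec0}
X\leftarrow\min\Big\{1,\ \min_j\Big(-\sum_iX_{ji}\Big)\Big\}.
\end{equation}
The \emph{cycle recursion} starts from $(X,Y)=(0,0)$ and repeats
\begin{equation}\label{eq:rec2}
\begin{gathered}
a_j=\min_iY_{ji}-\sum_iX_{ji},\qquad b_j=\min_{i\ne i'}(Y_{ji}+Y_{ji'})-\sum_iX_{ji},\\
X\leftarrow\min\Big\{1,\ \min_jb_j,\ \min_{j\ne j'}(a_j+a_{j'})\Big\},\qquad Y\leftarrow\min_ja_j.
\end{gathered}
\end{equation}
We will show that both converge in distribution when $d$ is large. Taking $r$ independent copies of the limit of \eqref{eq:rec0} and \eqref{eq:rec2} respectively, we set
\begin{align*}
\varphi_0(d)&:=\EE X_1+\frac{(r-1)d}{r}\,\EE\Big(\sum_{i=1}^rX_i\Big)_+,\\
\varphi_2(d)&:=\EE X_1+\frac{(r-1)d}{r}\,\EE\Big(\sum_{i=1}^rX_i-\min_{1\le i<i'\le r}(Y_i+Y_{i'})\Big)_+.
\end{align*}

\subsection{Main results: rounding, matchings and loose cycles}

Our first result needs no regularity or symmetry of the edge probabilities. The fractional matching may depend on the random hypergraph in any way.

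\begin{theorem}\label{thm:round}
Let $H$ be a sparse random $r$-graph on $N$ vertices. Then whp
\[
\nu(H)\ge\nu^*_{\delta_r}(H)-o(N).
\]
\end{theorem}

The next result is an exact form of Pippenger's theorem at constant degree. The limit does not depend on the host.

\begin{theorem}\label{thm:match}
There exist $d_0=d_0(r)$ and $c=c(r)>0$ such that the following holds for each constant $d>d_0$. If $K$ is a host and $pD\to d$, then whp
\[
\nu(K_p)=\Big(\frac{1-\varphi_0(d)}{r}+o(1)\Big)N.
\]
Furthermore $\varphi_0(d)=(1+O(e^{-cd}))e^{-d}$.
\end{theorem}

Taking the $j$-subsets of $[n]$ as the vertices of $K$ and the $k$-subsets as its edges, we obtain the following.

\begin{corollary}
Let $r=\binom kj\ge3$ and $p\binom{n-j}{k-j}\to d>d_0(r)$. Then whp a largest family of edges of $H^k(n,p)$ in which no two share $j$ vertices covers $(1-\varphi_0(d)+o(1))\binom nj$ of the $j$-sets.
\end{corollary}

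For loose cycles we prove the analogue of the theorems of Frieze and of Anastos and Frieze.

\begin{theorem}\label{thm:cycle}
Let $d>d_0$, let $K$ be a well-connected host and let $pD\to d$. Then whp the longest loose cycle and the longest loose path in $K_p$ both have length
\[
\Big(\frac{1-\varphi_2(d)}{r-1}+o(1)\Big)N.
\]
In particular this holds for $H^r(n,p)$ with $p\binom{n-1}{r-1}\to d$. Furthermore $\varphi_2(d)=(1+O(e^{-cd}))e^{-d}$.
\end{theorem}

Independence of the edges is not essential: we prove Theorem~\ref{thm:round} for a larger class of random hypergraphs, defined by an entropy condition. The regular members of this class show that $\delta_r$ is the right constant. A \emph{$j$-$(n,k,d)$ design} is a set of $k$-subsets of $[n]$ which covers each $j$-set exactly $d$ times.

\begin{theorem}\label{thm:design}
Let $r=\binom kj\ge3$ and $d\ge2$. Choose a $j$-$(n,k,d)$ design uniformly at random, where $n\to\infty$ through values for which one exists. If $d\ge1/\delta_r$, then whp it contains a family of blocks, no two sharing $j$ points, which covers all but $o(n^j)$ of the $j$-sets. If $d<1/\delta_r$, then whp every such family misses $\Omega(n^j)$ of them.
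\end{theorem}

For example, a random $d$-fold triple system with $d\ge2$ contains an almost complete Steiner triple system whp if and only if $d\ge7$. For $j=1$ the threshold is that of~\cite{CFMR}.

\subsection{Key proof techniques}

We regard a hypergraph as a perfect matching of its vertex-edge incidences, and call a random matching \emph{generic} if it has nearly the largest entropy that its edge probabilities allow. The upper bound on entropy is in the tradition of Linial and Luria~\cite{LiL}. We show that two generic matchings with the same edge probabilities can be coupled to agree almost everywhere. This replaces the configuration model. It is related to Kwan's comparison~\cite{Kwan} of random Steiner triple systems with a greedy process.

Next we plant a solution, in the spirit of~\cite{ACO}: we first choose the solution at each vertex, and then build a hypergraph around it greedily. An entropy estimate for pairs of solutions shows that the result is still generic. Such a criterion was given for random regular graphs and graphs with prescribed degrees by Backhausz, Bordenave and Szegedy~\cite{BBS}. In a general host the overlap of two solutions may vary from place to place. We deal with this by the pinning method of~\cite{Mon,RT}, which was used on graphs of large degree in~\cite{BH}, and reduce the estimate to one inequality at each vertex.

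Finally, vertices of atypical degree are separated from the rest by a peeling process modelled on that of~\cite{AF}.

\subsection{Paper overview}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:slots} states the general rounding theorem (Theorem~\ref{thm:general}). In Section~\ref{sec:back} we deduce the main results from it and from Lemma~\ref{lem:pack}. Section~\ref{sec:entropy} develops the entropy tools, Section~\ref{sec:plant} proves Theorem~\ref{thm:general}, and Section~\ref{sec:peel} proves Lemma~\ref{lem:pack}. Section~\ref{sec:end} discusses what remains open. The appendices contain the postponed calculations.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\theta:=(r-1)/r$. We write $\Ent$ for entropy, $I$ for mutual information and $h$ for the binary entropy function. Put $\xi(t):=t\log t-t+1$. For a probability vector $P$ and a non-negative vector $Q$, let $D(P\|Q):=\sum_xQ(x)\xi(P(x)/Q(x))$. This is relative entropy when $Q$ has total mass one, and for two Bernoulli laws we denote it by $\kl(a\|x)$. From $\xi(t)\ge(\sqrt t-1)^2$ and the Cauchy--Schwarz inequality we get
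\begin{equation}\label{eq:pinsker}
\|P-Q\|_1\le2\sqrt{D(P\|Q)}+D(P\|Q).
\end{equation}

Our lemmas concern arbitrary sequences. Their error terms are therefore uniform, given the error terms in their hypotheses, and so we may apply them conditionally on other random variables.

In the \emph{Poisson hypertree} $\cT$ with root $o$, each vertex independently has $\Po(d)$ child edges, and each of these has $r-1$ new vertices. We use two standard facts. First, if $K$ is a host and $pD\to d$, then $K_p$ converges locally in probability to $\cT$. That is, the average over all vertices of a bounded function of the ball of fixed radius converges in probability to its expectation at $o$. This follows by exploring from one and from two random vertices. Second, $\cT$ satisfies the mass transport principle. In particular, averaging a function over the finite classes of an isomorphism-invariant partition preserves its expectation at $o$.

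\section{Slots and labellings}\label{sec:slots}

\subsection{Generic hypergraphs}

Given an $r$-graph $H$, order the edges at each vertex uniformly at random. A \emph{slot} is a pair $(v,j)$ with $1\le j\le\deg(v)$, and it belongs to the $j$-th edge at $v$. Thus slots are the edges of the factor graph, and $H$ becomes a partition $\mm(H)$ of the slots into $r$-sets. We identify each vertex and each edge with its set of slots.

Let $\Omega$ be any set of $M\to\infty$ slots. A \emph{weighting} $w$ gives a weight $w_e\ge0$ to each $r$-subset of $\Omega$. We write
\[
|w|:=\sum_ew_e,\qquad w(i):=\sum_{e\ni i}w_e,\qquad\Delta_2(w):=\max_{i\ne j}\sum_{e\ni i,j}w_e.
\]
A \emph{matching} is a set of disjoint $r$-subsets of $\Omega$. A random matching $\mm$ is \emph{near-perfect} if it leaves $o(M)$ slots uncovered in expectation. For a possibly random weighting $w$ put
\[
\cB(\mm,w):=\EE\Big[\sum_{e\in\mm}\log\frac1{w_e}+|w|-M\Big].
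\]
We will see in Lemma~\ref{lem:upper} that this is essentially an upper bound on $\Ent(\mm)$.

\begin{definition}
Let $w$ be a deterministic weighting with $\Delta_2(w)=o(1)$. A near-perfect random matching $\mm$ is \emph{$w$-generic} if $\Ent(\mm)\ge\cB(\mm,w)-o(M)$. It is \emph{generic} if it is $w$-generic for some such $w$. It is \emph{generic given $Z$} if there are sets of values of $Z$, of probability $1-o(1)$, such that its conditional law is generic along every sequence of values from these sets.
\end{definition}

\begin{definition}
A random $r$-graph $H$ on $N$ vertices is \emph{generic} if whp it has $\Theta(N)$ edges, the degree of a uniformly random vertex is uniformly integrable, and $\mm(H)$ is generic given the degree sequence.
\end{definition}

\begin{proposition}\label{prop:generic}
A sparse random $r$-graph with $\sum_ep_e=\Omega(N)$ is generic. So is the random design in Theorem~\ref{thm:design}, viewed as a $d$-regular $r$-graph on the $j$-sets.
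\end{proposition}

The proof is a short calculation, given in Appendix~\ref{app:prob}.

\subsection{Mixing laws}

Fix a finite alphabet $A$ containing $0$. A \emph{labelling} is an element $\sigma\in A^\Omega$, and $\sigma_S$ is its restriction to $S\subseteq\Omega$.

\begin{definition}
A law $\mu$ on $A^k$ is \emph{mixing} if every coupling $(\sigma,\sigma')$ of $\mu$ with itself satisfies
\[
I(\sigma;\sigma')\ge\theta\sum_{i=1}^kI(\sigma_i;\sigma'_i).
\]
\end{definition}

Point masses are mixing, and adding deterministic coordinates does not affect the property. We prove the following criteria in Appendix~\ref{app:mix}.

\begin{claim}\label{claim:mix}
Let $\sigma$ have law $\mu$, with marginals $\mu_i$.
\begin{enumerate}[(a)]
\item If $\sigma\in\{0,1\}^k$ has at most one non-zero coordinate and $\mu_i(1)\le\delta_r$ for all $i$, then $\mu$ is mixing.
\item For each $C$ there is $\delta=\delta(r,C)>0$ with the following property. Suppose that $\sigma$ has at most two non-zero coordinates, that $\PP(\sigma_i\ne0)\le\delta$ for all $i$, and that $\PP(\sigma_i=a,\sigma_j=b)\le C\mu_i(a)\mu_j(b)$ for all $i\ne j$ and $a,b\ne0$. Then $\mu$ is mixing.
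\end{enumerate}
\end{claim}

\subsection{The general rounding theorem}

Fix a symmetric function $f:A^r\to\mathbb R$, the \emph{reward}. For laws $z_1,\dots,z_r$ on $A$, let $\hat f(z_1,\dots,z_r)$ be the maximum of $\EE f$ over all couplings of these laws. The function $\hat f$ is symmetric, concave and Lipschitz. An \emph{assignment} $\mu$ gives each vertex $v$ a law $\mu_v$ on $A^v$, and hence gives each slot $i$ a marginal $\mu_i$. Its \emph{value} is
\[
\val(\mu):=\sum_{e\in H}\hat f\big((\mu_i)_{i\in e}\big).
\]

To describe assignments which are computed locally, fix integers $\Delta$ and $J$, and give the vertices independent uniform \emph{marks} in $[J]$. A vertex of degree greater than $\Delta$, and each of its slots, has \emph{type} $*$ at every level. For any other vertex $v$, with edges $e_1,e_2,\dots$ in order, let
\[
t_0(v):=(\deg(v),\text{mark of }v),\qquad t_{\ell+1}(v):=\big(t_\ell(v),t_\ell(e_1),t_\ell(e_2),\dots\big).
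\]
Here the slot $(v,j)$ has type $(t_\ell(v),j)$, and $t_\ell(e)$ is the multiset of the types of the slots of $e$. Each level has finitely many types. A \emph{rule} specifies $\mu_v$ as a function of $t_L(v)$ for some fixed $L$. Vertices of type $*$ always receive the all-zero labelling.

\begin{theorem}\label{thm:general}
Let $H$ be a generic $r$-graph on $N$ vertices, and let $\mu$ be given by a fixed rule all of whose laws are mixing. Then whp there is a labelling $\sigma$ such that $\sigma_v$ lies in the support of $\mu_v$ for every $v$, and
\[
\sum_{e\in H}f(\sigma_e)\ge\val(\mu)-o(N).
\]
\end{theorem}

Under convex constraints, restricting to rules costs nothing. The idea of averaging over types is taken from colour refinement for linear programs~\cite{GKMS}.

\begin{lemma}\label{lem:average}
Fix $L_0$ and $\gamma>0$. For each vertex type $t\ne*$ of level $L_0$, let $\cM_t$ be a non-empty family of laws whose vectors of marginals form a convex set. There is a finite set of rules, taking values in these families, with the following property. For every $r$-graph with $M$ slots and every assignment with $\mu_v\in\cM_{t_{L_0}(v)}$ for all $v$ not of type $*$, one of the rules has value at least $\val(\mu)-\gamma M$.
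\end{lemma}

\begin{proof}
Let $z=(\mu_i)$ be the vector of marginals, and ignore the slots of type $*$, on which it is constant. Obtain $z^\ell$ by averaging $z$ over slots of equal type at level $\ell$. Obtain $z^{\ell+1/2}$ by averaging over slots for which both the slot type and the edge type at level $\ell$ agree. These partitions are nested, so $\sum_\ell\|z^{\ell+1/2}-z^\ell\|_2^2\le M$. Hence for any $T$ there is $\ell\in[L_0,L_0+T)$ with $\|z^{\ell+1/2}-z^\ell\|_1=O(M/\sqrt T)$.

Average over the edges of a given type, and over permutations of slots of equal type within these edges. Since $\hat f$ is concave and symmetric, this shows that $z^{\ell+1/2}$ has value at least $\val(\mu)$. By convexity, $(z^\ell_i)_{i\in v}$ is the vector of marginals of a law in $\cM_{t_{L_0}(v)}$, and it depends only on $t_{L_0+T}(v)$. Take $T$ large and round to a fine finite net in each $\cM_t$.
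\end{proof}

\section{Back to hypergraphs: Proofs of main results}\label{sec:back}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The statement is trivial if $\sum_ep_e=o(N)$. By Proposition~\ref{prop:generic} and passing to subsequences, it is enough to prove it for every generic $H$. Let $A=\{0,1\}$ and let $f$ be the indicator of $(1,\dots,1)$. Let $\cM_t$ consist of the laws in Claim~\ref{claim:mix}(a).

Take an optimal $x$ for $\nu^*_{\delta_r}(H)$, and set it to zero on edges which meet a vertex of degree greater than $\Delta$. By uniform integrability, the expected loss is an arbitrarily small multiple of $N$ if $\Delta$ is large. Setting $\mu_i(1)=x_e$ for $i\in e$ gives an assignment of value $\sum_ex_e$. Apply Lemma~\ref{lem:average}, and then Theorem~\ref{thm:general} to each of the finitely many rules. In the resulting labelling each vertex has at most one non-zero slot, so the edges of reward one form a matching. Finally let $\Delta\to\infty$ and $\gamma\to0$.
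\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
The design is generic. If $d\ge1/\delta_r$, apply the preceding proof with $x_e=1/d$. The case $d<1/\delta_r$ is Proposition~\ref{prop:converse} below.
\end{proof}

For the other two theorems we use the labels $0$, \emph{link} and \emph{private}. Let $s\in\{0,2\}$. An edge is \emph{valid} if all its labels are $0$, or if it has $s$ link labels and $r-s$ private labels. In the second case it is \emph{used}. A vertex is \emph{uncovered} if all its labels are $0$. It is \emph{covered} if its non-zero labels are one private label or two links, and it is an \emph{end} if its only non-zero label is one link. An \emph{$s$-packing} is a labelling in which all edges are valid and every vertex is of one of these three kinds. So a $0$-packing is a matching, and the used edges of a $2$-packing form disjoint loose paths and cycles (where we allow cycles of length two).

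\begin{lemma}\label{lem:pack}
There are $d_0$ and $c>0$ such that for $s\in\{0,2\}$ the function $\varphi_s$ is well-defined and continuous on $(d_0,\infty)$, and $\varphi_s(d)=(1+O(e^{-cd}))e^{-d}$. If $K$ is a host and $pD\to d>d_0$, then whp:
\begin{enumerate}[(i)]
\item every $s$-packing of $K_p$ with at most two ends has at least $(\varphi_s(d)-o(1))N$ uncovered vertices;
\item some $s$-packing of $K_p$ has $o(N)$ ends and at most $(\varphi_s(d)+o(1))N$ uncovered vertices.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:match} is the case $s=0$. For loose cycles it remains to join up the paths, which we do by sprinkling and the depth-first search argument of~\cite{BKS}.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The upper bounds follow from Lemma~\ref{lem:pack}(i). For the lower bound, fix a small $\gamma>0$ and choose $d'\in(d_0,d)$ with $\varphi_2(d')\le\varphi_2(d)+\gamma$. We may assume that $K_p$ contains independent random subhypergraphs $H_1$ and $H_2$, with edge probabilities $d'/D$ and $(d-d')/(2D)$.

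Take the packing of $H_1$ given by Lemma~\ref{lem:pack}(ii). It has $o(N)$ paths, and it has $o(N)$ cycles because the local limit is a tree. For a large constant $\ell$, cut it into vertex-disjoint loose paths of length $\ell$, called \emph{pieces}. This loses $O(N/\ell)$ edges. Set aside some pieces to form a reservoir $R$ of $(\gamma+o(1))N$ vertices, and let $q=\Theta(N/\ell)$ be the number of remaining pieces. The \emph{head} and \emph{tail} of a piece are its first and last $\gamma\ell$ link vertices.

Consider two disjoint families of $\gamma q$ pieces and a set $R'\subseteq R$ with $|R'|\le rq$. We want an edge of $H_2$ with one vertex in a tail from the first family, one in a head from the second, and $r-2$ in $R\setminus R'$. As $K$ is well-connected, such an edge exists with probability at least $1-e^{-c'N}$, where $c'>0$ does not depend on $\ell$. There are $e^{O(N\log\ell/\ell)}$ choices of the families and of $R'$. So for large $\ell$, whp the edge exists for all choices.

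Now run depth-first search on the pieces. If the tail of the top piece of the stack can be joined to the head of an unvisited piece through unused reservoir vertices, then do so and push that piece. Otherwise pop the top piece and call it finished. If the stack is empty, push any unvisited piece. No finished piece can be joined to an unvisited one. At some moment the two kinds are equally numerous, and then the stack holds at least $(1-2\gamma)q$ pieces. One more edge joins one of its last $\gamma q$ pieces to one of its first $\gamma q$. We obtain a loose cycle of length at least
\[
(1-4\gamma)(1-2\gamma)q\ell\ge\Big(\frac{1-\varphi_2(d)}{r-1}-O(\gamma)\Big)N.
\]
Deleting one edge gives a loose path. As $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\section{Entropy of random matchings}\label{sec:entropy}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Let $\mm$ be near-perfect. Let $w$ be a weighting determined by a random variable $Z$, with $\Delta_2(w)\le\kappa$ for a deterministic $\kappa=o(1)$. Then $\Ent(\mm\mid Z)\le\cB(\mm,w)+o(M)$.
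\end{lemma}

\begin{proof}
The set $U$ of uncovered slots has entropy $o(M)$. Condition on $Z$ and $U$, and put $m:=(M-|U|)/r$. List the edges of $\mm$ in uniformly random order $e_1,\dots,e_m$. Let $P_k$ be the law of $e_{k+1}$ given $e_1,\dots,e_k$, and put $\Omega_k:=\Omega\setminus(U\cup e_1\cup\dots\cup e_k)$. For $\eps>0$ define
\[
q_k:=\max\{1-k/m,\eps\},\qquad Q_k(e):=\frac{w_e\,\mathbf 1[e\subseteq\Omega_k]}{mq_k^r}.
\]
By the definition of $D$,
\begin{equation}\label{eq:step}
\Ent(e_{k+1}\mid e_1,\dots,e_k)+\EE D(P_k\|Q_k)=\EE\log\frac1{Q_k(e_{k+1})}+\EE\|Q_k\|_1-1.
\end{equation}
Given $\mm$, an $r$-set which meets $r$ different edges of $\mm$ lies in $\Omega_k$ with probability at most $(1-k/m)^r$. The $r$-sets which meet some edge twice have total weight at most $\binom r2\kappa m$. Therefore $\EE\|Q_k\|_1\le|w|/m+\binom r2\kappa\eps^{-r}$.

Sum \eqref{eq:step} over $0\le k<m$. The entropies add up to $\Ent(\mm)+\log m!$. We have $\log m!\ge m\log m-m$ and $\sum_k\log q_k\le-(1-\eps)m+\log(1/\eps)$. Average over $Z$ and $U$, and let $\eps\to0$ slowly. This gives
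\begin{equation}\label{eq:slack}
\Ent(\mm\mid Z)+\EE\sum_kD(P_k\|Q_k)\le\cB(\mm,w)+o(M),
\end{equation}
and the lemma follows since $D\ge0$.
\end{proof}

\begin{corollary}\label{cor:basic}\mbox{}
\begin{enumerate}[(a)]
\item If $\mm$ is $w$-generic, then $\sum_e|\PP(e\in\mm)-w_e|=o(M)$, and so $\sum_i|w(i)-1|=o(M)$.
\item A $w$-generic perfect matching remains $w$-generic when conditioned on an event whose probability is bounded away from zero.
\item If $\mm$ is perfect and equality holds in Lemma~\ref{lem:upper} up to $o(M)$, then $\mm$ is generic given $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), Lemma~\ref{lem:upper} gives $\cB(\mm,u)\ge\cB(\mm,w)-o(M)$ for every weighting $u\le3w$. The choice $u=w/2$ shows that $|w|=O(M)$. Now take $u_e=w_e\exp(ts_e)$, where $0<t<1$ and $s_e$ is the sign of $\PP(e\in\mm)-w_e$. We get $t\sum_e|\PP(e\in\mm)-w_e|\le t^2|w|+o(M)$, and $t$ is arbitrary.

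By Lemma~\ref{lem:upper}, the difference $\cB-\Ent$ is at least $-o(M)$ for every law of a perfect matching. In (b), condition on the indicator of the event, and in (c) on $Z$. In both cases the average of the conditional differences is $o(M)$, and Markov's inequality applies.
\end{proof}

\subsection{Existence and uniqueness}

Suppose that $\sum_i|w(i)-1|=o(M)$, and put $\bar w_e:=w_e/\max\{1,\max_{i\in e}w(i)\}$. Then $\bar w(i)\le1$ for all $i$ and $\|w-\bar w\|_1=o(M)$. The next proof uses Spencer's analysis~\cite{Spe} of greedy packing.

\begin{lemma}\label{lem:exist}
If $\Delta_2(w)=o(1)$ and $\sum_i|w(i)-1|=o(M)$, then a $w$-generic matching exists.
\end{lemma}

\begin{proof}
A $\bar w$-generic matching is $w$-generic, so assume that $w=\bar w$. Fix $\eps>0$. Give each $r$-set $e$ an independent Poisson clock of rate $w_e(1-t)^{-r}$ at time $t\in[0,1-\eps]$. When it rings, add $e$ to $\mm$ if all its slots are still uncovered.

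The state of a slot depends only on the rings which can be reached from it along paths with decreasing times. The expected number of such paths of length $\ell$ is at most $C_\eps^\ell/\ell!$. Since all $w(i)$ are at most $1$, almost all are $1-o(1)$, and $\Delta_2(w)=o(1)$, the rings around a uniformly random slot converge locally to a hypertree in which child edges appear at rate $(1-t)^{-r}$. Hence the probability that the slot is uncovered at time $t$ tends to the solution of
\[
q(t)=\exp\Big(-\int_0^t(1-u)^{-r}q(u)^{r-1}\,du\Big),
\]
which is $q(t)=1-t$. Writing $t_e$ for the time at which $e$ is added, we deduce that
\[
\EE|\mm|=(1-\eps)M/r+o(M),\qquad r\,\EE\sum_{e\in\mm}\log(1-t_e)\ge-M-o(M).
\]

The pair $(\mm,(t_e))$ has density $e^{-\Lambda}\prod_{e\in\mm}w_e(1-t_e)^{-r}$, where $\Lambda$ is the time integral of the total rate of the available $r$-sets. As $\Lambda$ is the compensator of $|\mm|$, we have $\EE\Lambda=\EE|\mm|$. Given $\mm$, the times lie in a unit cube, so their differential entropy is at most zero. Thus
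\[
\Ent(\mm)\ge\EE\sum_{e\in\mm}\Big(\log\frac1{w_e}+r\log(1-t_e)\Big)+\EE|\mm|\ge\cB(\mm,w)-\eps M-o(M).
\]
Let $\eps\to0$ slowly.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two $w$-generic matchings $\mm,\mm'$ can be coupled so that $\EE|\mm\triangle\mm'|=o(M)$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lem:upper}, with primes for $\mm'$. By \eqref{eq:slack} and \eqref{eq:pinsker}, $\EE\sum_k\|P_k-Q_k\|_1=o(M)$, and the same holds for $\mm'$. Sample $U$ and $U'$ independently. Outside an event of probability $o(1)$, both have size $o(M)$.

Fix $\gamma>0$. For $k\le(1-\gamma)M/r$, the vector $Q_k$ is within $o(1)$ in $\ell^1$ of
\[
\bar Q_k(e):=\frac{r\,\bar w_e\,\mathbf 1[e\subseteq\Omega_k]}{M(1-rk/M)^r}.
\]
Draw $e_{k+1}$ and $e'_{k+1}$ from a maximal coupling of $P_k$ and $P'_k$. Let $R_k$ be the number of $j\le k$ with $e_j\ne e'_j$. Then $|\Omega_k\triangle\Omega'_k|\le2rR_k+o(M)$. Since $\bar w(i)\le1$, it follows that $\|\bar Q_k-\bar Q'_k\|_1\le C_\gamma R_k/M+o(1)$. Hence
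\[
\EE R_{k+1}\le(1+C_\gamma/M)\,\EE R_k+\eta_k,\qquad\text{where }\sum_k\eta_k=o(M).
\]
So $\EE R_k=o(M)$ up to $k=(1-\gamma)M/r$. At most $\gamma M$ edges of each matching remain, and $\gamma$ is arbitrary.
\end{proof}

\subsection{Labelled matchings}

The next lemma bounds the entropy of a matching given an arbitrary labelling which is correlated with it.

\begin{lemma}\label{lem:pin}
Let $\mm$ be near-perfect, and let $\tau$ be a random labelling over a fixed alphabet $A$ on the same probability space. Let $w$ be deterministic, with $\Delta_2(w)=o(1)$ and $|w|=O(M)$. There is a deterministic set $S$ of $o(M)$ slots with the following property. For any laws $\rho_e$ on $A^e$ determined by $\tau_S$, there is a weighting $u$ determined by $\tau$, with $\Delta_2(u)=o(1)$ uniformly, such that
\begin{equation}\label{eq:pin}
\cB(\mm,u)\le\cB(\mm,w)+\EE\sum_{e\in\mm}\log\frac1{\rho_e(\tau_e)}-\sum_i\Ent(\tau_i\mid\tau_S)+o(M).
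\end{equation}
In particular, the right-hand side is an upper bound on $\Ent(\mm\mid\tau)$.
\end{lemma}

\begin{proof}
Let $S_t$ contain each slot independently with probability $t$. Differentiating gives
\[
-\frac{d}{dt}\,\EE\,\Ent(\tau_i\mid\tau_{S_t\setminus\{i\}})=\sum_{j\ne i}\EE\,I(\tau_i;\tau_j\mid\tau_{S_t\setminus\{i,j\}})\ge\sum_{j\ne i}I_{ij},
\]
where $I_{ij}:=\EE\,I(\tau_i;\tau_j\mid\tau_{S_t})$. Put $\eta:=\Delta_2(w)^{1/r}$. For some $t\in[\eta,2\eta]$ we then have $\sum_{i\ne j}I_{ij}\le M\log|A|/\eta$.

Let $\nu_e$ and $\nu_i$ be the laws of $\tau_e$ and $\tau_i$ given $\tau_{S_t}$. For $e=\{i_1,\dots,i_r\}$, the chain rule gives
\[
\EE D\Big(\nu_e\,\Big\|\bigotimes_{i\in e}\nu_i\Big)=\sum_{a<b}\EE\,I(\tau_{i_a};\tau_{i_b}\mid\tau_{S_t\cup\{i_1,\dots,i_{a-1}\}})\le\eta^{2-r}\sum_{a<b}I_{i_ai_b}.
\]
Here we used that $S_t\cup F$ is distributed as $S_t$ conditioned to contain $F$. Weighted by $w_e$, these terms sum to $O(\eta M)$. By Markov's inequality and \eqref{eq:pinsker}, we can fix an outcome $S$ of $S_t$ with $|S|=o(M)$ and
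\[
\sum_ew_e\,\EE\Big\|\nu_e-\bigotimes_{i\in e}\nu_i\Big\|_1=o(M).
\]

Let $\eps\to0$ slowly and define
\[
u_e:=\frac{w_e\,\rho_e(\tau_e)}{\prod_{i\in e}\max\{\nu_i(\tau_i),\eps\}}.
\]
Then $u\le\eps^{-r}w$. The ratio $u_e/w_e$ has mean at most one under $\bigotimes\nu_i$, so $\EE|u|\le|w|+o(M)$. Moreover $\EE\log\max\{\nu_i(\tau_i),\eps\}\le-\Ent(\tau_i\mid\tau_S)+\eps|A|$. Omitting the uncovered slots changes the sum of these terms by $o(M)$. This proves \eqref{eq:pin}, and the last statement follows from Lemma~\ref{lem:upper}.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $H$ be a generic $d$-regular $r$-graph with $2\le d<1/\delta_r$. Then whp every matching of $H$ misses $\Omega(N)$ vertices.
\end{proposition}

\begin{proof}
Suppose that along a subsequence, with probability bounded away from zero, $H$ has a matching which misses at most $\eta N$ vertices, where $\eta<1/2$. Condition on this event, using Corollary~\ref{cor:basic}(b). Choose the matching as a function of $H$, and let $\tau$ be the indicator of its slots.

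Apply Lemma~\ref{lem:pin} to $\mm=\mm(H)$, with $\rho_e$ the law of $\tau_e$ given $\tau_S$ and $e\in\mm$. As $\tau$ is constant on each edge, the second term on the right of \eqref{eq:pin} is at most $\frac1r\sum_i\Ent(\tau_i\mid\tau_S)$. Since $\Ent(\mm)\le\Ent(\tau)+\Ent(\mm\mid\tau)$ and $\mm$ is generic,
\[
\Ent(\tau)\ge\theta\sum_i\Ent(\tau_i\mid\tau_S)-o(N).
\]
We have $\Ent(\tau)\le(\log d+h(\eta))N$. Given $H$, the orderings at the vertices are independent and uniform, so the sum is at least $(1-\eta)Nd\,h(1/d)-o(N)$. But $\log d-\theta d\,h(1/d)=\frac dr\,g(1/d)<0$. This is a contradiction if $\eta$ is small.
\end{proof}

\section{Planting: Proof of Theorem~\ref{thm:general}}\label{sec:plant}

We need two lemmas. The first says that revealing local information keeps a matching generic.

\begin{lemma}\label{lem:refine}
Let $\mm$ be a generic perfect matching, and colour all $r$-sets of slots deterministically with boundedly many colours. Let $\tau_i$ be the colour of the edge of $\mm$ containing $i$. Then $\mm$ is generic given $\tau$.
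\end{lemma}

\begin{proof}
Let $\mm$ be $w$-generic. In Lemma~\ref{lem:pin}, let $\rho_e$ be the point mass which gives every slot of $e$ the colour of $e$. Since $\Ent(\tau)\le\sum_i\Ent(\tau_i\mid\tau_S)+o(M)$,
\[
\Ent(\mm\mid\tau)=\Ent(\mm)-\Ent(\tau)\ge\cB(\mm,w)-\sum_i\Ent(\tau_i\mid\tau_S)-o(M)\ge\cB(\mm,u)-o(M).
\]
Now apply Corollary~\ref{cor:basic}(c).
\end{proof}

The second lemma rounds an assignment which does not depend on the matching.

\begin{lemma}\label{lem:plant}
Partition $\Omega$ deterministically into cells of bounded size, and give each cell $v$ a mixing law $\mu_v$ from a fixed finite list. If $\mm$ is a generic perfect matching, then whp some $\sigma$ in the support of $\bigotimes_v\mu_v$ satisfies
\[
\sum_{e\in\mm}f(\sigma_e)\ge\sum_{e\in\mm}\hat f\big((\mu_i)_{i\in e}\big)-o(M).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Reveal the degrees and the marks. Given these, $\mm(H)$ is generic. Once the types of level $\ell$ are known, colour each $r$-set by the multiset of its slot types, and reveal the colour at each slot. This determines the types of level $\ell+1$. By Lemma~\ref{lem:refine}, after $L$ such steps $\mm(H)$ is still generic given everything revealed, and $\mu$ is now deterministic. Apply Lemma~\ref{lem:plant} with the vertices as cells, splitting those of type $*$ into single slots.
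\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
Let $\mm$ be $w$-generic. For each $r$-set $e$ let $\pi_e$ be an optimal coupling of $(\mu_i)_{i\in e}$, chosen from a fixed finite list, and let $\hat f_e$ be its expected reward. If $e$ meets $r$ different cells, put $\psi_e(\sigma_e):=\pi_e(\sigma_e)/\prod_{i\in e}\mu_i(\sigma_i)$. Otherwise put $\psi_e:=0$; such $r$-sets have total weight $o(M)$. The functions $\psi_e$ are uniformly bounded.

\medskip\noindent\textbf{Step 1: The planted matching.}
Draw $\sigma$ from $\bigotimes_v\mu_v$ and set $w^\sigma_e:=w_e\psi_e(\sigma_e)$. Given the labels in the cell of $i$, the variable $w^\sigma(i)$ has mean $w(i)+o(1)$. Its variance is $O(w(i)\Delta_2(w))$, because two summands are independent unless their $r$-sets meet a further common cell. So Corollary~\ref{cor:basic}(a) gives $\EE\sum_i|w^\sigma(i)-1|=o(M)$.

By Lemma~\ref{lem:exist}, for whp every $\sigma$ we can draw a $w^\sigma$-generic matching $\hat\mm$. For the remaining $\sigma$ let $\hat\mm$ be empty. Put $W:=\cB(\hat\mm,w)$ and $\Psi:=\EE\sum_{e\in\hat\mm}\log\psi_e(\sigma_e)$. Since $\EE|w^\sigma|=|w|+o(M)$,
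\begin{equation}\label{eq:first}
\Ent(\sigma,\hat\mm)\ge\Ent(\sigma)+W-\Psi-o(M).
\end{equation}

\medskip\noindent\textbf{Step 2: Pairs of labellings.}
Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $\hat\mm$, and put $\tau:=(\sigma,\sigma')$. We claim that
\begin{equation}\label{eq:second}
\Ent(\tau,\hat\mm)\le2\Ent(\sigma)+W-2\Psi+o(M).
\end{equation}
Take $S$ from Lemma~\ref{lem:pin}. Let $\nu_v$ and $\nu_i$ be the laws of $\tau_v$ and $\tau_i$ given $\tau_S$, and let $\rho_e$ be the law of $\tau_e$ given $\tau_S$ and $e\in\hat\mm$. Write
\[
D_v:=D(\nu_v\|\mu_v^{\otimes2}),\qquad D_i:=D(\nu_i\|\mu_i^{\otimes2}),\qquad D_e:=D(\rho_e\|\pi_e^{\otimes2}).
\]
The pairs $(\sigma,\hat\mm)$ and $(\sigma',\hat\mm)$ have the same law. Hence
\begin{align*}
\Ent(\tau)\le\sum_v\Ent(\tau_v\mid\tau_S)+o(M)&=2\Ent(\sigma)-\EE\sum_vD_v+o(M),\\
\sum_i\Ent(\tau_i\mid\tau_S)&=2\sum_i\Ent(\mu_i)-\EE\sum_iD_i,\\
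\EE\sum_{e\in\hat\mm}\log\frac1{\rho_e(\tau_e)}&=2\sum_i\Ent(\mu_i)-2\Psi-\EE\sum_{e\in\hat\mm}D_e+o(M).
\end{align*}
By Lemma~\ref{lem:pin}, inequality \eqref{eq:second} will follow from
\begin{equation}\label{eq:goal}
\EE\Big[\sum_vD_v+\sum_{e\in\hat\mm}D_e-\sum_iD_i\Big]\ge-o(M).
\end{equation}

For $i\in e$, let $\rho_{e,i}$ be the marginal of $\rho_e$ at $i$. Relative entropy decreases under projection, so $D_e\ge\frac1r\sum_{i\in e}D(\rho_{e,i}\|\mu_i^{\otimes2})$. The law $\nu_i$ is a mixture of the laws $\rho_{e,i}$ and of one further law, which corresponds to $i$ being uncovered. All the divergences involved are bounded, so convexity gives
\[
\EE\sum_{e\in\hat\mm}D_e\ge\frac1r\,\EE\sum_iD_i-o(M).
\]
It remains to bound $G_v:=D_v-\theta\sum_{i\in v}D_i$ from below. This is a continuous function of $\nu_v$, which ranges over the compact set of laws on the support of $\mu_v^{\otimes2}$. As $\mu_v$ is mixing, $G_v\ge0$ whenever both marginals of $\nu_v$ equal $\mu_v$. The $\sigma_v$ are independent, so
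\[
\sum_vI(\sigma_v;\tau_S)\le I(\sigma;\tau_S)=o(M),
\]
and likewise for $\sigma'$. Thus in expectation all but $o(M)$ cells have both marginals of $\nu_v$ within $o(1)$ of $\mu_v$. By compactness $\EE\sum_vG_v\ge-o(M)$, which proves \eqref{eq:goal}.

\medskip\noindent\textbf{Step 3: Transfer.}
By conditional independence, \eqref{eq:first} and \eqref{eq:second},
\[
\Ent(\hat\mm)=2\Ent(\sigma,\hat\mm)-\Ent(\tau,\hat\mm)\ge W-o(M).
\]
So $\hat\mm$ is $w$-generic. Let $\Phi(\mm)$ be the maximum of $\sum_{e\in\mm}f(\sigma_e)$ over the support of $\bigotimes_v\mu_v$. Adding or deleting an edge changes $\Phi$ by $O(1)$. We apply Lemma~\ref{lem:unique}, and then Corollary~\ref{cor:basic}(a), first to $\hat\mm$ given $\sigma$ and then to $\mm$. Up to errors $o(M)$ this gives
\[
\EE\Phi(\mm)=\EE\Phi(\hat\mm)\ge\EE\sum_ew^\sigma_ef(\sigma_e)=\sum_ew_e\hat f_e=\EE\sum_{e\in\mm}\hat f_e.
\]
Finally, suppose that for some $\gamma>0$ the event $\Phi(\mm)<\sum_{e\in\mm}\hat f_e-\gamma M$ has probability bounded away from zero along a subsequence. By Corollary~\ref{cor:basic}(b), the last display also holds conditionally on this event, which is absurd.
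\end{proof}

\section{Peeling process: Proof of Lemma~\ref{lem:pack}}\label{sec:peel}

We give the proof for $s=2$. For $s=0$, omit all terms and cases which involve links, ends, $Y$ or $a$; the remaining changes are noted in brackets. Throughout, $d$ is large, and $c,C$ are positive constants which depend only on $r$ and may change from line to line. We use the following properties of the binomial model, proved in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:linear}
There are $\eps\in(0,1/30]$ and $\alpha>0$, depending only on $r$, such that the following hold whp in $H=H^r(n,p)$ if $p\binom{n-1}{r-1}\to d$ and $d$ is large.
\begin{enumerate}[(a)]
\item For every set $S$ of at most $\alpha n$ vertices, at most $\eps d|S|/(4r)$ edges meet $S$ at least twice.
\item If all degrees in $H[F]$ are $(1\pm3\eps)d$ and $b\in[1-2\eps,1]^F$, then there are weights $x_e\in[0,2/d]$ on the edges of $H[F]$ with $\sum_{e\ni v}x_e=b_v$ for all $v\in F$.
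\end{enumerate}
\end{lemma}

\subsection{Clusters}

Fix $\bar d$ with $|\bar d-d|\le1$. We take $\bar d=d$ except when proving continuity. A vertex is \emph{near} a set $B$ if it lies in $B$ or in an edge meeting $B$. Otherwise it is \emph{free}.

\begin{definition}[Peeling process]
Let $B_0$ be the set of vertices whose degree differs from $\bar d$ by more than $\eps\bar d$. Obtain $B_{k+1}$ from $B_k$ by adding every vertex $v$ for which more than $\eps\bar d$ edges at $v$ contain another vertex near $B_k$. Put $B:=\bigcup_kB_k$. The \emph{clusters} are the components of the hypergraph formed by the vertices near $B$ and the edges meeting $B$. The \emph{$k$-clusters} are defined in the same way from $B_k$.
\end{definition}

We first run the process on $\cT$. Let $C_o$ be the cluster of the root, which is empty if the root is free.

\begin{claim}\label{claim:finite}
For $R\ge1$, the cluster $C_o$ reaches distance $R$ from $o$ with probability at most $e^{-cdR}$. Consequently $o$ is free with probability at least $1-e^{-cd}$, and $\EE|V(C_o)|^2$ is bounded uniformly over $d\in[\bar d-1,\bar d+1]$.
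\end{claim}

\begin{proof}
Each $v\in B\setminus B_0$ has three \emph{witnesses}: vertices which entered $B$ before $v$, lie within distance two of $v$, and are reached through different edges at $v$. Suppose that $C_o$ contains a path of length $R$ from $o$. Choose a vertex of $B$ in each of its edges, and repeatedly add the witnesses of chosen vertices. This produces a finite set $S$. The original path and the paths to the witnesses form a subtree $F$ with $t$ edges, where $R\le t\le8|S|$.

Consider the smallest subtree of the factor graph which contains $S$. All its leaves lie in $S$, and each vertex of $S\setminus B_0$ has degree at least three in it. Hence at least half of $S$ lies in $B_0$, and $F$ contains at least $t/16$ vertices of $B_0$.

The expected number of subtrees with $t$ edges containing $o$ is at most $(Cd)^t$. By the Mecke formula, when counting them we may treat the degree of each vertex as its degree in the subtree plus an independent $\Po(d)$ variable. At most $t/32$ vertices have degree greater than $\eps\bar d/2$ in the subtree. Each of the others lies in $B_0$ with probability at most $e^{-cd}$. So the expected number of possible $F$ with $t$ edges is at most $(Cd)^t2^{rt}e^{-cdt/32}$. Summing over $t\ge R$ proves the first statement.

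The second statement follows by taking $R=1$ and allowing for an isolated root. The third follows from the Cauchy--Schwarz inequality, since the size of the ball of radius $R$ has fourth moment at most $(Cd)^{4R}$.
\end{proof}

A \emph{local packing} of a finite cluster $\mathcal C$ is a $2$-packing of $\mathcal C$ with no end in $B$. Its \emph{cost} is the number of uncovered vertices in $B$, and $\df(\mathcal C)$ is the minimum cost. Put $\zeta:=\df(C_o)/|V(C_o)|$, with $\zeta:=0$ if $o$ is free.

\begin{claim}\label{claim:formula}
The recursion \eqref{eq:rec2} converges, and $\varphi_2(d)=\EE\zeta=(1+O(e^{-cd}))e^{-d}$.
\end{claim}

\begin{proof}
Run \eqref{eq:rec2} as message passing on $\cT$. Each vertex sends to each of its edges a pair $(X,Y)$, initially $(0,0)$, computed from its other edges. Each edge sends to each of its vertices a pair $(a,b)$ computed from its other vertices. The messages towards the root have the laws of the iterates.

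We show by induction that vertices outside $B$ always send pairs with $X\le Y\le0$, and that free vertices send $(0,0)$. Given this, an edge which avoids $B$ sends $a,b\ge0$, and it sends $(0,0)$ if its other vertices are free. Each $v\notin B$ has at least three edges of the latter kind. Therefore $v$ next sends
\begin{equation}\label{eq:boundary}
X=\min\Big\{0,\ \min_ja_j,\ \min_jb_j,\ \min_{j\ne j'}(a_j+a_{j'})\Big\},\qquad Y=\min\Big\{0,\ \min_ja_j\Big\},
\end{equation}
where $j,j'$ range only over edges meeting $B$. This completes the induction.

Equations \eqref{eq:rec2} at vertices of $B$ and \eqref{eq:boundary} at the other vertices form the dynamic program for $\df(\mathcal C)$. Indeed, consider the branch of $\mathcal C$ at $v$ away from $e$, and subtract from all costs the optimum for this branch with $v$ and its edges deleted. Then $X$, $Y$ and $0$ are the optimal costs when the slot of $v$ in $e$ has the label $0$, link and private respectively. Likewise $a$ and $b$ are the extra costs of using an edge with the receiving vertex as a link or as a private vertex. Since clusters are finite, every message eventually stabilises. So the recursion converges.

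From the final messages, let $X_v$ be the value of $X$ computed from all edges at $v$. Let $c_e$ be the value of $b$ computed from all $r$ vertices of $e$. Inside a cluster $\mathcal C$,
\[
X_v=\df(\mathcal C)-\df(\mathcal C-v),\qquad\min\{0,c_e\}=\df(\mathcal C)-\df(\mathcal C-e),
\]
where $B$ is kept fixed. Outside the clusters both left-hand sides vanish. Each branch occurs once among the components of the hypergraphs $\mathcal C-e$, and $r-1$ times among those of the hypergraphs $\mathcal C-v$. Since $|V(\mathcal C)|-(r-1)|E(\mathcal C)|=1$, it follows that
\[
\df(\mathcal C)=\sum_{v\in V(\mathcal C)}X_v-(r-1)\sum_{e\in E(\mathcal C)}\min\{0,c_e\}.
\]
Mass transport gives $\EE\zeta=\EE X_o+\theta\,\EE\sum_{e\ni o}(-c_e)_+$, where the terms are integrable by Claim~\ref{claim:finite}. By the Mecke formula this equals $\varphi_2(d)$.

An isolated root has $\zeta=1$, so $\EE\zeta\ge e^{-d}$. A vertex of $B$ which is uncovered in an optimal local packing has $X_v=1$, so $\EE\zeta\le\PP(X_o=1)$. If $X_o=1$, then no edge sends $b=0$ to $o$. By Claim~\ref{claim:finite}, the limit of the recursion equals $(0,0)$ with probability at least $1-e^{-cd}$. Hence $\PP(X_o=1)\le\exp(-d(1-re^{-cd}))$.
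\end{proof}

Call a $k$-cluster \emph{tame} if it is a hypertree with at most $k$ vertices. Define $\zeta_k$ in the same way as $\zeta$ if the root lies in a tame $k$-cluster, and put $\zeta_k:=0$ otherwise. This is a function of a ball of fixed radius, so $\EE\zeta_k$ is continuous in $d$ for fixed $\bar d$. Inside a cluster of $\cT$, the peeling process adds a vertex in every round until it stops. Hence $\zeta_k=\zeta$ whenever $|V(C_o)|\le k$. By Claim~\ref{claim:finite}, $\EE\zeta_k\to\varphi_2(d)$ uniformly near $\bar d$, and so $\varphi_2$ is continuous.

In $K_p$, local convergence shows that whp the sum of $\df(\mathcal C)$ over the tame $k$-clusters is $(\EE\zeta_k+o(1))N$. A packing with at most two ends restricts to a local packing in all but two of these clusters. Letting $k\to\infty$ proves Lemma~\ref{lem:pack}(i).

\subsection{Constructing the packing}

Fix a small $\gamma>0$. From now on, being free refers to $B_k$, and implicit constants may depend on $d$. Let $L_0=L_0(k)$ be large enough that the ball of radius $L_0$ around a vertex determines whether it lies in $B_{k+1}$, whether it is free, and whether it lies in a tame $k$-cluster, together with that cluster. Call a vertex \emph{exceptional} if one of the following holds:
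\begin{itemize}
\item it lies in $B_{k+1}\setminus B_k$, or in a $k$-cluster which is not tame;
\item its ball of radius $L_0$ is not a hypertree with distinct marks and all degrees at most $\Delta$.
\end{itemize}
Choose $k$, and then $\Delta$ and $J$, so large that $\EE\zeta_k\le\varphi_2(d)+\gamma$ and whp at most $\gamma N$ vertices are exceptional. In each tame cluster with distinct marks, use the marks to select an optimal local packing. A vertex of the cluster is \emph{special} if it lies outside $B_k$ and is uncovered or an end in this packing.

The type of level $L_0$ of a non-exceptional vertex $v$ determines its ball. For such a type $t$ we define $\cM_t$ as follows. All other types receive only the all-zero labelling.
\begin{enumerate}[(1)]
\item If $v$ is in a cluster and is not special, the only law is the point mass given by the local packing, with label $0$ on edges outside the cluster.
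\item If $v$ is special, it keeps its labels in the cluster and puts one more label on a random slot outside the cluster. This label is a link if $v$ is an end, and private otherwise. We allow all such laws in which each slot is chosen with probability at most $2/d$.
\item If $v$ is free, we allow one law for each pair of non-negative vectors $y,z$ on its slots with
\[
\tfrac12\sum_iy_i+\sum_iz_i=1,\qquad\beta:=\tfrac12\sum_iy_i\ge\frac1{2r},\qquad y_i+z_i\le\frac3d.
\]
With probability $z_i$ the only non-zero label is a private label at $i$. For the links we use Brewer's formula for samples of size two. Put $q_i:=y_i/(2\beta)$ and $Q:=\sum_iq_i/(1-2q_i)$. The non-zero labels are links at the pair $\{i,j\}$ with probability
\[
\frac{2\beta q_iq_j}{1+Q}\Big(\frac1{1-2q_i}+\frac1{1-2q_j}\Big).
\]
These probabilities sum over $j\ne i$ to $y_i$. They are at most $2ry_iy_j$, as $q_i\le1/4$ and $Q\ge1$. [For $s=0$, take $y=0$ and drop the condition on $\beta$.]
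\end{enumerate}
In each case the vectors of marginals form a non-empty convex set. For large $d$, all the laws are mixing by Claim~\ref{claim:mix}. They never produce an end, and they cover every non-exceptional vertex apart from those counted by the costs of the local packings. Let the reward $f$ be $0$ on valid edges and $-1$ on the others.

\begin{claim}\label{claim:assign}
If $p\binom{n-1}{r-1}\to d$, then whp $H=H^r(n,p)$ has an assignment from the families $\cM_t$ of value at least $-O(\sqrt\gamma)n$.
\end{claim}

\begin{proof}
Start with the set $Z$ of exceptional vertices, and repeatedly add any vertex with more than $\eps d$ edges meeting $Z$. Once $\gamma n$ vertices have been added, more than $\eps d\gamma n/r$ edges meet $Z$ twice, contrary to Lemma~\ref{lem:linear}(a). So the process ends with $|Z|\le2\gamma n$. Whp the squared degrees sum to $O(n)$, and so $O(\sqrt\gamma)n$ edges meet $Z$. We choose the laws at vertices of $Z$ arbitrarily from their families.

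Let $F$ be the set of free vertices outside $Z$. Each vertex outside $B_k\cup Z$ has at least $(1-3\eps)d$ edges whose other vertices all lie in $F$. For a special vertex $v\notin Z$, use each of these edges with the same probability, so that the probabilities sum to one. When such an edge is used, $v$ receives the label prescribed in (2), and the remaining links are placed uniformly on the other slots.

The \emph{load} of a vertex is its expected number of private labels plus half its expected number of links. A vertex $v\in F$ has at most $\eps d$ edges containing a special vertex, so its load so far is $1-b_v$ for some $b_v\in[1-2\eps,1]$. Take $x$ from Lemma~\ref{lem:linear}(b). Use each edge $e$ of $H[F]$ with probability $x_e/\theta\le3/d$, placing its two links uniformly. [For $s=0$, use it with probability $x_e$.] This adds $x_e$ to the load of each vertex of $e$.

Every vertex of $F$ now has load one, and its expected number of links is at least $2b_v/(r-1)\ge1/r$. So its marginals are those of a law in (3). On each edge avoiding $Z$, the marginals come from a law on valid labellings, and so $\hat f=0$ there.
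\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}(ii)]
By Claim~\ref{claim:assign} and Lemma~\ref{lem:average}, whp one of a fixed finite set of rules has value at least $-O(\sqrt\gamma)n$ on $H^r(n,p)$. By local convergence, the value of a fixed rule divided by the number of vertices converges in probability to a constant, and this constant is the same for every host. So one of the rules has value at least $-O(\sqrt\gamma)N$ whp on $K_p$.

Theorem~\ref{thm:general} now gives a labelling of $K_p$ with no ends, with $O(\sqrt\gamma)N$ invalid edges, and with at most $(\varphi_2(d)+3\gamma)N$ uncovered vertices. Set all labels on the invalid edges to $0$. This yields a packing and affects only $O(\sqrt\gamma)N$ vertices. Let $\gamma\to0$ slowly.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Smaller average degree}

Theorems~\ref{thm:match} and~\ref{thm:cycle} say nothing about $d\le d_0$, and we have not optimised $d_0$. However, it must grow exponentially with $r$. The expected number of loose cycles on $xn$ vertices in $H^r(n,p)$ is
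\[
\exp\Big(\Big(\frac{x\log((r-1)d)}{r-1}-x-(1-x)\log(1-x)+o(1)\Big)n\Big).
\]
So for large $r$ and $d=e^{r-2}/(r-1)$, whp every loose cycle misses at least $n/r^2$ vertices, which is far more than $e^{-d}n$. It would be interesting to find the exact degree from which the formula in Theorem~\ref{thm:cycle} holds, and to decide whether the matching number depends on the host for smaller $d$.

\subsection{Exact structures and algorithms}

Entropy does not detect changes to $o(N)$ edges. We therefore do not know whether a random $7$-fold triple system of suitable order contains a complete Steiner triple system whp. Our proofs also give no efficient algorithm for finding the matchings and cycles.

\begin{thebibliography}{99}
\bibitem{ACO} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{Proc.\ FOCS}, 2008.
\bibitem{AGIR} D.~Altman, C.~Greenhill, M.~Isaev and R.~Ramadurai. A threshold result for loose Hamiltonicity in random regular uniform hypergraphs. \emph{J. Combin. Theory Ser. B} 142, 2020.
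\bibitem{AF} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. \emph{J. Combin. Theory Ser. B} 148, 2021.
\bibitem{BBS} \'A.~Backhausz, C.~Bordenave and B.~Szegedy. Typicality and entropy of processes on infinite trees. arXiv:2102.02653.
\bibitem{BWY} H.~Bai, X.~Wu and J.~Yan. On Erd\H{o}s's conjecture on longest cycles in random graphs. arXiv:2612.40658.
\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102, 2012.
\bibitem{BGI} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff and M.~Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. In \emph{Proc.\ Allerton Conference}, 2008.
\bibitem{BH} F.~Brand\~ao and A.~Harrow. Product-state approximations to quantum states. \emph{Comm. Math. Phys.} 342, 2016.
\bibitem{CGH} O.~Cooley, F.~Garbe, E.~K.~Hng, M.~Kang, N.~Sanhueza-Matamala and J.~Zalla. Longest paths in random hypergraphs. arXiv:2003.14143.
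\bibitem{CKZ} O.~Cooley, M.~Kang and J.~Zalla. Loose cores and cycles in random hypergraphs. arXiv:2101.05008.
\bibitem{CFMR} C.~Cooper, A.~Frieze, M.~Molloy and B.~Reed. Perfect matchings in random $r$-regular, $s$-uniform hypergraphs. \emph{Combin. Probab. Comput.} 5, 1996.
\bibitem{FR} P.~Frankl and V.~R\"odl. Near perfect coverings in graphs and hypergraphs. \emph{European J. Combin.} 6, 1985.
\bibitem{Fri} A.~Frieze. On large matchings and cycles in sparse random graphs. \emph{Discrete Math.} 59, 1986.
\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez. The threshold for loose Hamilton cycles in random hypergraph. Preprint, 2025. See also arXiv:2611.16160.
\bibitem{GKMS} M.~Grohe, K.~Kersting, M.~Mladenov and E.~Selman. Dimension reduction via colour refinement. In \emph{Proc.\ ESA}, 2014.
\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu. Factors in random graphs. \emph{Random Structures Algorithms} 33, 2008.
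\bibitem{Kahn96} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} 8, 1996.
\bibitem{Kahn22} J.~Kahn. Hitting times for Shamir's problem. \emph{Trans. Amer. Math. Soc.} 375, 2022.
\bibitem{KS} R.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. In \emph{Proc.\ FOCS}, 1981.
\bibitem{Kee} P.~Keevash. Counting designs. \emph{J. Eur. Math. Soc.} 20, 2018.
\bibitem{Kwan} M.~Kwan. Almost all Steiner triple systems have perfect matchings. \emph{Proc. Lond. Math. Soc.} 121, 2020.
\bibitem{LL} J.~Le\'on and X.~Liu. Hitting time for loose Hamilton cycles in the random hypergraph process. arXiv:2610.29894.
\bibitem{LiL} N.~Linial and Z.~Luria. An upper bound on the number of Steiner triple systems. \emph{Random Structures Algorithms} 43, 2013.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19, 2008.
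\bibitem{PS} N.~Pippenger and J.~Spencer. Asymptotic behavior of the chromatic index for hypergraphs. \emph{J. Combin. Theory Ser. A} 51, 1989.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc.\ SODA}, 2012.
\bibitem{Spe} J.~Spencer. Asymptotic packing via a branching process. \emph{Random Structures Algorithms} 7, 1995.
\end{thebibliography}

\appendix

\section{Analysis of mixing laws}\label{app:mix}

The function $g$ vanishes at $0$ and $1$, is positive near $0$ and negative near $1$, and $g''$ has a single zero. Hence $\delta_r$ is well-defined, and $g(x)\ge0$ for $x\in(0,1)$ precisely when $x\le\delta_r$. Since $g(1/r)<0$, we have $\delta_r<1/r$.

\begin{proof}[Proof of Claim~\ref{claim:mix}(a)]
Let $0<x\le\delta_r$. For $a\in[0,1]$ put $b:=x(1-a)/(1-x)$ and
\[
\chi(a):=x\,\kl(a\|x)-(r-1)(1-x)\,\kl(b\|x).
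\]
Then $\chi(x)=\chi'(x)=0$ and
\[
\chi''(a)=\frac{x}{1-a}\Big(\frac1a-\frac{r-1}{1-b}\Big).
\]
This has the sign of $1-b-(r-1)a$, which is decreasing in $a$ and positive at $a=x$. So $\chi$ is convex and non-negative up to a point beyond $x$, and concave afterwards. As $\chi(1)=g(x)\ge0$, we have $\chi\ge0$ on $[0,1]$.

Now put $x_i:=\mu_i(1)$ and $a_i:=\PP(\sigma'_i=1\mid\sigma_i=1)$, and define $b_i$ accordingly. Then
\[
\theta I(\sigma_i;\sigma'_i)=\theta\big(x_i\,\kl(a_i\|x_i)+(1-x_i)\,\kl(b_i\|x_i)\big)\le x_i\,\kl(a_i\|x_i).
\]
On the other hand $I(\sigma;\sigma')$ is the average divergence from $\mu$ of the law of $\sigma'$ given $\sigma$. Projecting to coordinate $i$ when $\sigma_i=1$ gives $I(\sigma;\sigma')\ge\sum_ix_i\,\kl(a_i\|x_i)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:mix}(b)]
An \emph{atom} is a triple $\alpha=(i,a,b)$ with $a,b\ne0$ and $m_\alpha:=\mu_i(a)\mu_i(b)>0$. It is \emph{present} if $(\sigma_i,\sigma'_i)=(a,b)$. Write the probability of this as $m_\alpha t_\alpha$, and put $\Xi:=\sum_\alpha m_\alpha\xi(t_\alpha)$. Fix $\vartheta\in(\theta,1)$. It suffices to prove that for small $\delta$,
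\begin{equation}\label{eq:two}
\sum_iI(\sigma_i;\sigma'_i)\le(1+o_\delta(1))\,\Xi\qquad\text{and}\qquad I(\sigma;\sigma')\ge\vartheta\,\Xi.
\end{equation}

Suppose that $t_b\ge0$ and $\sum_b\mu_i(b)t_b=1$. Put $x:=1-\mu_i(0)\le\delta$ and $y:=\sum_{b\ne0}\mu_i(b)t_b\le1$. Since $\xi(t)\le(t-1)^2$, we have $\mu_i(0)\xi(t_0)\le(y-x)^2/(1-x)$. By Jensen's inequality and Taylor's formula,
\[
\sum_{b\ne0}\mu_i(b)\xi(t_b)\ge x\,\xi(y/x)\ge(y-x)^2\int_0^1\frac{1-u}{\delta+u}\,du.
\]
The integral tends to infinity as $\delta\to0$, so the term $b=0$ is $o_\delta(1)$ times the sum of the others. Now $I(\sigma_i;\sigma'_i)=\sum_{a,b}\mu_i(a)\mu_i(b)\xi(t_{ab})$, where $t_{ab}$ is the likelihood ratio. Applying the observation to each row $a\ne0$, and then to every column, gives the first part of \eqref{eq:two}.

For the second part, put $k_\alpha:=t_\alpha^\vartheta-1$ and $\omega(k):=\vartheta((1+k)^{1/\vartheta}-1)-k\ge0$. Define
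\[
L:=\sum_\alpha m_\alpha k_\alpha,\qquad T:=\sum_\alpha m_\alpha|k_\alpha|,\qquad R:=\sum_\alpha m_\alpha\omega(k_\alpha).
\]
At most two atoms are present. So under $\mu\otimes\mu$, the product of $1+k_\alpha$ over the present atoms has mean at most $1+L+C^2T^2$. The variational formula for relative entropy gives
\begin{align*}
I(\sigma;\sigma')&\ge\vartheta\sum_\alpha m_\alpha t_\alpha\log t_\alpha-\log(1+L+C^2T^2)\\
&=\vartheta\,\Xi+L+R-\log(1+L+C^2T^2).
\end{align*}
We need $e^{L+R}\ge1+L+C^2T^2$. Since $k_\alpha\ge-1$ and $\sum_\alpha m_\alpha\le2\delta$, we have $L\ge T-1$. So the inequality holds if $T$ exceeds a constant $T_0(C)$.

If $T\le T_0$, it is enough to show that $C^2T^2\le R$. Split $T=T_1+T_2$ according to whether or not $k_\alpha\le k_0$. On $[-1,k_0]$ we have $k^2=O_{k_0}(\omega(k))$, so $T_1^2=O_{k_0}(\delta R)$ by the Cauchy--Schwarz inequality. Also $T_2^2\le T_0R\sup_{k>k_0}k/\omega(k)$, and the supremum tends to zero as $k_0\to\infty$. Choose $k_0$ large and then $\delta$ small.
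\end{proof}

\section{Probabilistic lemmas}\label{app:prob}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $H$ be a sparse random $r$-graph with degrees $d_v$, expected degrees $\lambda_v$, and expected codegrees at most $\kappa=o(1)$. Put $m:=\sum_ep_e$. Comparing the law of $d_v$ with $\Po(\lambda_v)$ gives $\Ent(d_v)\le\lambda_v-\lambda_v\log\lambda_v+\EE\log d_v!$. Also $\Ent(H)\ge\sum_ep_e\log(1/p_e)+(1-\kappa)m$, and the orderings contribute $\sum_v\EE\log d_v!$. Hence
\begin{equation}\label{eq:entH}
\Ent\big(\mm(H)\mid(d_v)_v\big)\ge\sum_ep_e\log\frac1{p_e}+\sum_v\lambda_v\log\lambda_v-(r-1)m-o(N).
\end{equation}
Let $\eta\to0$ slowly and put $a_v:=\max\{\lambda_v,\eta d_v\}$. Give weight $p_e/\prod_{v\in e}a_v$ to each $r$-set which has one slot at each vertex of $e$, and weight zero to all other $r$-sets. Then $\Delta_2(w)\le\kappa\eta^{-r}=o(1)$. Since $\EE\prod_{v\in e}d_v\le\prod_{v\in e}\lambda_v+O(\kappa)$, we have $\EE|w|\le m+o(N)$. Furthermore
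\[
\EE\,d_v\log(a_v/\lambda_v)\le\sqrt{\eta/\lambda_v}\;\EE d_v^2=O(\sqrt\eta).
\]
Thus $\cB(\mm(H),w)$ exceeds the right-hand side of \eqref{eq:entH} by at most $o(N)$. The number of slots is concentrated around $rm=\Theta(N)$, so Corollary~\ref{cor:basic}(c) applies. The degrees have bounded second moments and are therefore uniformly integrable.

For designs put $N=\binom nj$ and $D=\binom{n-j}{k-j}$. Keevash~\cite{Kee} proved that for fixed $j,k,d$, and for $n\to\infty$ subject to the necessary divisibility conditions, the number of $j$-$(n,k,d)$ designs is
\[
d!^{-N}\big((d/e)^{r-1}D+o(D)\big)^{dN/r}.
\]
With $M=dN$, this gives $\Ent(\mm(H))=\frac Mr\log(d^{r-1}D)-\theta M+o(M)$. Give weight $1/(d^{r-1}D)$ to each $r$-set which has one slot at each $j$-subset of some $k$-set. Then $\Delta_2(w)=O(1/n)$ and $|w|=M/r$, and so $\mm(H)$ is $w$-generic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
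For a set $S$ of size $t$, the expected number of edges meeting $S$ at least twice is at most $rdt^2/n$. There are more than $\eta dt$ of them with probability at most $(ert/(\eta n))^{\eta dt}$. A union bound gives the following.
\begin{itemize}
\item[($*$)] For each $\eta>0$ there is $\alpha(\eta)>0$ such that for large $d$, whp every set $S$ of size at most $\alpha(\eta)n$ is met at least twice by at most $\eta d|S|$ edges.
\end{itemize}
This implies (a) for any choice of $\eps$. Similarly, the Chernoff bound shows that for each $\beta>0$ and large $d$, whp every set of at least $\beta n$ vertices spans at least $\beta^rdn/(2r)$ edges.

For (b), suppose that all degrees in $H[F]$ lie in $[0.9d,1.1d]$. For $y\in\mathbb R^F$ write $y(e):=\sum_{v\in e}y_v$. We claim that for some $c=c(r)>0$,
\begin{equation}\label{eq:l1}
\sum_{e\in H[F]}|y(e)|\ge cd\,\|y\|_1\qquad\text{for all }y\in\mathbb R^F.
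\end{equation}
By linear programming duality, every vector in $[-c,c]^F$ is then the vector of vertex sums of some edge weights in $[-1/d,1/d]$. Take $\eps:=\min\{c/5,1/30\}$. The constant weights $1/d$ have vertex sums within $5\eps$ of $b$, so correcting them proves (b).

To prove \eqref{eq:l1}, put $\alpha_1:=\alpha(1/(5r))$. First let $y$ have support of size at most $\alpha_1n$; here we argue as in~\cite{BGI}. If $y^{(2)}_e$ is the second largest of the values $|y_v|$ on $e$, then $|y(e)|\ge\sum_{v\in e}|y_v|-2ry^{(2)}_e$. Integrating ($*$) over the level sets of $|y|$ gives $\sum_ey^{(2)}_e\le d\|y\|_1/(5r)$. So \eqref{eq:l1} holds for such $y$ with $c=1/2$.

In general, scale $y$ so that $\|y\|_1=n$, and put $S_t:=\{v:|y_v|>t\}$ and $t_1:=2e^{16r}/\alpha_1$. Since $\int_0^\infty|S_t|\,dt=n$, some $t\in[1/\alpha_1,t_1]$ satisfies $t|S_t|\le n/(16r)$. In particular $|S_t|\le\alpha_1n$. If $S_t$ carries at least half of $\|y\|_1$, apply the previous case to the restriction of $y$ to $S_t$. The edges meeting $S_t$ then contribute at least $dn/4-2d|S_t|\cdot rt\ge dn/8$.

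Otherwise, after changing the sign of $y$ if necessary, the positive entries outside $S_t$ sum to at least $n/4$. Then at least $n/(8t_1)$ vertices have $y_v\ge1/8$. They span at least $(8t_1)^{-r}dn/(2r)$ edges, and each of these has $y(e)\ge r/8$. This proves \eqref{eq:l1}.
\end{proof}

\end{document}
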